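# The fibres of the local-to-global map for $p$-covers of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell determined when restriction of $p$-group covers of a once-punctured curve in characteristic $p$ to the puncture is surjective, and when it is injective. We determine the density of its image and the full distribution of the sizes of its fibres. This is done for every finite $p$-group, every ground field of characteristic $p$, and any number of punctures. Over finite fields we deduce exactly which $p$-groups occur with prescribed decomposition groups at the punctures and no other ramification.

## 1. Introduction

Let $k$ be any field of characteristic $p$ and $Y$ a smooth proper geometrically connected curve over $k$. Let $S$ be a nonempty finite set of closed points, $U=Y\setminus S$, and $K_y$ the completion of $k(Y)$ at $y$. For a finite $p$-group $G$, consider the restriction map
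$$\Psi_G:H^1(U,G)\longrightarrow \prod_{y\in S}H^1(K_y,G).$$
Put
$$d=\dim_{\mathbb F_p}\ker\Psi_{\mathbb Z/p},\qquad e=\dim_{\mathbb F_p}\operatorname{coker}\Psi_{\mathbb Z/p}.$$
The number $d$ is always finite, and $e=d+|S|-1$ when $k$ is finite (§2).

### Known results

* For algebraically closed $k$, Harbater [H1, Prop. 2.7] proved that restriction is a finite étale cover of moduli spaces and computed its degree. Zhang [Z] treated cyclic-by-$p$ groups over such fields. Katz and Gabber [K] treated the projective line over any field.
* For arbitrary $k$, a single rational point $S=\{y\}$ and $G\neq1$, Bell [B] proved that $\Psi_G$ is surjective if and only if $e=0$, and injective if and only if $d=0$.
* Local $p$-extensions can be prescribed freely if ramification is allowed at other places [H2, BT, JR].
* Over $\mathbb F_q(t)$, Gundlach and Seguin [GS] proved exact local–global counting formulas. These cover groups of class at most 2 counted by last jump, and all $p$-groups when ramification is confined to one place of degree prime to $p$.

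When $e>0$, these results do not say what proportion of local extensions globalize on $U$, or in how many ways. To my knowledge this was not known for any nonabelian $G$. The difficulty is that the obstruction at each step of a central series depends nonlinearly on the earlier steps.

### Densities

All homomorphisms are continuous, and $\amalg$ denotes the free pro-$p$ product. Let $\Pi$ and $\Gamma_y$ be the maximal pro-$p$ quotients of $\pi_1(U)$ and $\operatorname{Gal}(K_y^{\rm sep}/K_y)$. Fix the natural maps $\iota_y:\Gamma_y\to\Pi$, which are defined up to conjugacy. Put
$$T=\Pi/\langle\!\langle\iota_y(\Gamma_y):y\in S\rangle\!\rangle .$$
This is the Galois group of the maximal unramified pro-$p$ cover of $Y$ in which $S$ splits completely.

A *level* is a family of quotients $\Gamma_y\twoheadrightarrow F_y$ with each $F_y$ free pro-$p$ of finite rank. Every family of finite quotients of the $\Gamma_y$ factors through some level (§2).

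Let $G_y$ be finite $p$-groups. A function on $\prod_y\operatorname{Hom}(\Gamma_y,G_y)$ has *mean* $\mu$ if the following holds. For each $\epsilon>0$ there are finite quotients of the $\Gamma_y$ such that, for **every** level through which they factor, the average over the finite set $\prod_y\operatorname{Hom}(F_y,G_y)$ is within $\epsilon$ of $\mu$. The *density* of a set is the mean of its indicator function. Theorem D gives a concrete interpretation over finite fields.

### New results

For $\varphi=(\varphi_y)\in\prod_y\operatorname{Hom}(\Gamma_y,G)$, let $\nu(\varphi)$ be the size of the fibre of $\Psi_G$ over the class of $\varphi$. We compare $\nu$ with a finite model.

Suppose $e<\infty$. Choose a pro-$p$ presentation $T=\langle x_1,\dots,x_d\mid R_1,\dots,R_e\rangle$; one exists by Lemma 2.1. Fix $y_0\in S$ and put
$$\mathcal X=\{(u,g)\in G^d\times G^S: g_{y_0}=1\}.$$
Consider the group of functions $\mathcal X\to G$ generated under pointwise multiplication by the coordinates $u_i$ and by the functions $g_ycg_y^{-1}$, for $c\in G$ and $y\in S$. Let $\mathcal N$ be the normal closure in this group of the latter functions. For $w\in\mathcal N^e$ put
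$$\nu_w=|Z(G)|^{1-|S|}\cdot\#\{(u,g)\in\mathcal X: R_j(u)=w_j(u,g)\text{ for }1\le j\le e\}.$$
When $|S|=1$, this counts the solutions $u\in G^d$ of $R_j(u)=w_j(u)$, where each $w_j$ is a product of constants conjugated by words in $u$.

**Theorem A.** *Let $G$ be a nontrivial finite $p$-group, with Frattini subgroup $\Phi(G)$.*

1. *The set $\{\nu>0\}$ has a density $\delta$. If $e=\infty$ then $\delta=0$. If $e<\infty$ then*
$$|G|^{-e}\le\delta\le|G/\Phi(G)|^{-e}.$$
*The map $\Psi_G$ is surjective if and only if $e=0$.*
2. *If $e<\infty$, then for every $n\geq 0$*
$$\operatorname{density}\{\varphi:\nu(\varphi)=n\}=\frac{\#\{w\in\mathcal N^e:\nu_w=n\}}{|\mathcal N|^e}.$$
*The fibre sizes over tuples of field extensions (all $\varphi_y$ surjective) are exactly the numbers $\nu_w$.*
3. *The map $\Psi_G$ is injective if and only if $d=0$ and either $|S|=1$ or $G$ is abelian.*

Parts 1 and 3 contain Bell's two theorems. The main new assertion is part 2, which rests on the following formula.

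**Theorem B.** *Suppose $e<\infty$. Let $E$ be a finite $p$-group with subgroups $G_y$ $(y\in S)$, and let $N$ be the normal subgroup they generate. Let $\tau:T\to E/N$ be surjective. For $\varphi\in\prod_y\operatorname{Hom}(\Gamma_y,G_y)$, let $n_\tau(\varphi)$ be the number of homomorphisms $\rho:\Pi\to E$ that lift $\tau$ and satisfy $\rho\iota_y=\varphi_y$ for all $y$. Then $n_\tau$ has mean $|N|^{d-e}$.*

**Corollary C.** *Suppose $e<\infty$, and let $E,G_y,N$ be as above. There is a connected étale $E$-cover of $U$ with $G_y$ as a decomposition group over each $y\in S$ if and only if $E/N$ is a quotient of $T$. If $k$ is finite, one can also require each $G_y$ to be the inertia group.*

Next let $G=G_{(0)}>\dots>G_{(n)}=1$ be a central series with factors of order $p$. An *Artin–Schreier tower* for $G$ is a $G$-Galois extension of $\mathbb F_p[a_1,\dots,a_n]$ given by equations
$$X_i^p-X_i=a_i+P_i(X_1,\dots,X_{i-1}),\qquad P_i\in\mathbb F_p[X_1,\dots,X_{i-1}],$$
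with the following properties. Every element of $G$ changes $X_i$ by a polynomial in $X_1,\dots,X_{i-1}$. The subgroup $G_{(i)}$ fixes $X_1,\dots,X_i$. Some $b_i\in G_{(i-1)}$ sends $X_i$ to $X_i+1$.

Such towers exist for every $G$ (§6). Inaba's unitriangular matrix equation $X^{(p)}=MX$, used in [B], is an example.

**Theorem D.** *Let $k$ be finite and write $K_y=k_y((t_y))$. In any Artin–Schreier tower for $G$, specialize $a_1,\dots,a_n$ at each $y$ to independent uniformly random polynomials of degree at most $m$ in $t_y^{-1}$. As $m\to\infty$, the distribution of $\nu$ converges to the one in Theorem A(2).*

Orderings by conductor or discriminant are not considered here.

**Example.** Let $Y$ be an elliptic curve over a finite field $k$ with $p\mid\#Y(k)$, and let $S=\{O\}$. This includes the anomalous curves for which Bell shows that $\Psi_G$ is neither injective nor surjective. Here $d=e=1$ by class field theory, and $R_1$ is a $p$-th power.

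Let $p$ be odd and let $G$ be the Heisenberg group of order $p^3$ and exponent $p$. Then $\mathcal N$ consists of the functions $u\mapsto c[h,u]$ with $c\in G$ and $h\in G/Z(G)$. The equation $c[h,u]=1$ has $p^2$ solutions if $c$ is central and $h\ne1$. It has $p^3$ solutions if $c=1$ and $h=1$, and none otherwise. So fibres of sizes $p^2$ and $p^3$ have densities $p^{-2}-p^{-4}$ and $p^{-5}$, and
$$\delta=p^{-2}-p^{-4}+p^{-5}.$$

**Method.** We present $\Pi$ relative to the local groups and prove that the values of the relations equidistribute. Random relations are a familiar heuristic for class tower groups [BBH]. Our proof combines strong approximation on covers of $U$, Warning's theorem, commutator collection in the style of P. Hall, and the generalized inner product estimate of Babai, Nisan and Szegedy [BNS].

## 2. Arithmetic input

Write $\wp(f)=f^p-f$ and $H^1(-)=H^1(-,\mathbb F_p)$. All modules are finite of $p$-power order. We use standard facts on pro-$p$ groups from [Se, I.4].

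The map $\wp$ is bijective on the maximal ideal $\mathfrak m_y$ of the valuation ring of $K_y$. Apply the snake lemma to $\wp$ acting on
$$0\to\mathcal O(U)\to\bigoplus_yK_y/\mathfrak m_y\to H^1(Y,\mathcal O_Y(-S))\to0.$$
It shows that on the last term, $\wp$ has kernel of dimension $d+|S|-1$ and cokernel of dimension $e$. A $p$-linear endomorphism of a finite-dimensional $k$-space has finitely many fixed vectors, so $d<\infty$. If $k$ is finite, the kernel and cokernel have the same dimension.

By Artin–Schreier theory, $H^2_{\text{ét}}(-,\mathbb F_p)$ vanishes on affine $\mathbb F_p$-schemes. By Hochschild–Serre, $H^2(\Pi,\mathbb F_p)=H^2(\Gamma_y,\mathbb F_p)=0$. Thus $\Pi$ and the $\Gamma_y$ are free pro-$p$ groups. Homomorphisms from a free pro-$p$ group lift along surjections of pro-$p$ groups, so its functors $Z^1$ and $H^1$ are right exact.

A finite quotient $\Gamma_y\to H$ lifts along a minimal free presentation $F_y\to H$, and the lift is surjective by the Frattini argument. This gives the levels required in §1.

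Each $H^1(\Gamma_y)=K_y/\wp K_y$ is infinite. For a nonzero character $\psi:G_y\to\mathbb F_p$ and uniformly random $\varphi_y\in\operatorname{Hom}(F_y,G_y)$, the character $\psi\varphi_y$ is uniform in $H^1(F_y)$. Consequently:

**(2.0)** *The tuples with all $\varphi_y$ surjective have density 1. If $k$ is finite, so do the tuples with all $\varphi_y$ surjective on inertia.*

For the second statement, note that $\Gamma_y$ then has only $p$ unramified characters to $\mathbb F_p$.

Put $\Gamma=\coprod_y\Gamma_y$. Let $D$ be free pro-$p$ on $x_1,\dots,x_d$, and put $\Omega=\Gamma\amalg D$. Since $H^1(T)=\ker\Psi_{\mathbb Z/p}$, we can send the $x_i$ to elements of $\Pi$ lifting a minimal generating set of $T$. Together with the $\iota_y$ this defines $\Omega\to\Pi$, which is surjective by the Frattini argument.

**Lemma 2.1.** *If $e<\infty$, the kernel of $\Omega\to\Pi$ is normally generated by a tuple $r=(r_1,\dots,r_e)$ such that*
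$$Z^1(\Omega,A)\to A^e,\qquad c\mapsto c(r),$$
*is surjective for every $\Pi$-module $A$.*

*Proof.* Let $R$ be the kernel. Since $\Pi$ is free, the sequence
$$0\to H^1(\Pi)\to H^1(\Gamma)\oplus H^1(D)\to H^1(R)^\Omega\to0$$
is exact. The kernel of $H^1(\Pi)\to H^1(\Gamma)$ maps isomorphically to $H^1(D)$, so $\dim H^1(R)^\Omega=e$. Let $r$ lift a basis of $R/R^p[R,\Omega]$. It normally generates $R$, and the sequence gives the asserted surjectivity for $A=\mathbb F_p$. The general case follows by induction on $|A|$, using right exactness of $Z^1(\Omega,-)$. ∎

For $\varphi\in\operatorname{Hom}(\Gamma,H)$ and $u\in H^d$, let $r(\varphi,u)\in H^e$ be the image of $r$ under the homomorphism $\Omega\to H$ defined by $(\varphi,u)$. That homomorphism factors through $\Pi$ exactly when $r(\varphi,u)=1$. In particular $T=\langle x\mid r(1,x)\rangle$.

**Lemma 2.2.** *Let $A$ be a $\Pi$-module and $y_*\in S$. Let $B\subset A$ be a $\Gamma_{y_*}$-submodule that generates $A$ as a $\Pi$-module. Then*
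$$H^1(\Pi,A)\oplus H^1(\Gamma_{y_*},B)\longrightarrow\bigoplus_{y\in S}H^1(\Gamma_y,A)$$
*is surjective.*

*Proof.* Let $\Pi$ act through a finite quotient $H$, let $H_*$ be the image of $\Gamma_{y_*}$, and let $\Lambda=\mathbb Z/p^v$ with $p^vA=0$. The pair $(A,B)$ is a quotient of a finite sum of copies of $(\Lambda[H],\Lambda[H_*])$. By right exactness it suffices to treat this pair.

Let $X\to U$ be the connected $H$-cover and $\bar X$ its regular completion. By Shapiro's lemma, the first component of our map becomes
$$H^1(X,\Lambda)\to\bigoplus_{x\in\bar X\setminus X}H^1(K_x,\Lambda).$$
The second becomes the inclusion of the summand at one point $x_*$ over $y_*$. So we need surjectivity onto the sum over $x\ne x_*$.

Since $H^2_{\text{ét}}(X,\mathbb F_p)=0$, induction on $v$ reduces this to $\Lambda=\mathbb F_p$. The curve $\bar X\setminus\{x_*\}$ is affine, so the Chinese remainder theorem shows that
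$$\mathcal O(X)\to\bigoplus_{x\neq x_*}K_x/\mathfrak m_x$$
is surjective. As $\mathfrak m_x\subset\wp K_x$, the result follows. ∎

## 3. Four combinatorial lemmas

Throughout §§3–4 we assume $e<\infty$.

**Lemma 3.1.** *For every finite $p$-group $P$ there is $\ell$ with the following property. For any $n$, any element $w$ of the free pro-$p$ group of rank $n$, and any $f:P\to\mathbb F_p$, the function $f(w(g_1,\dots,g_n))$ on $P^n$ is a sum of functions each depending on at most $\ell$ of the $g_i$.*

*Proof.* By continuity we may take $w$ to be a finite word. Embed $P$ in the unitriangular $m\times m$ matrices over $\mathbb F_p$. Write each $g_i^{\pm1}$ as $1$ plus a strictly upper triangular matrix, and expand the product. Products of $m$ strictly upper triangular matrices vanish, so each entry of $w$ is a sum of functions of fewer than $m$ variables. Finally, $f$ is a polynomial of degree at most $m^2(p-1)$ in the entries. ∎

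**Lemma 3.2.** *Let $P\ne1$ be a finite $p$-group, and let $L'=\coprod_yL'_y$ with each $L'_y$ free pro-$p$ of finite rank. There is $\theta_0:\Gamma\to L'$ with $\theta_0(\Gamma_y)=L'_y$ for all $y$ and*
$$r(\eta\theta_0,u)=r(1,u)\qquad\text{for all }\eta\in\operatorname{Hom}(L',P),\ u\in P^d.$$

*Proof.* Let $H_y$ be the quotient of $L'_y$ by the intersection of the kernels of all its homomorphisms to $P$. It is finite and has the same Frattini quotient as $L'_y$.

Choose a level with every $F_y$ of rank $n$, and seek $\theta_0$ factoring through it. The displayed conditions depend only on the images of bases of the $F_y$ in $\prod_yH_y^n$. Identify each $H_y$, as a set, with an $\mathbb F_p$-vector space. By Lemma 3.1, the conditions form a polynomial system whose degrees have sum at most some $c$ independent of $n$. The trivial homomorphism is a solution.

Warning's second theorem [W] says that a system over $\mathbb F_p$ with degree sum at most $c$, if it has a zero, vanishes on a proportion at least $p^{-c}$ of all points. The proportion of points failing to generate some $H_y$ tends to $0$ as $n\to\infty$. For large $n$, some solution therefore generates every $H_y$. Any lift of it to $\prod_y(L'_y)^n$ defines $\theta_0$. ∎

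Let $L$ be free pro-$p$ on symbols $z_{il}$, with $1\le i\le s$ and $1\le l\le b$. Call $i$ the *colour* of $z_{il}$. For a finite $p$-group $H$, the group
$$M_H=\ker(L\amalg H\to H)$$
is free pro-$p$ on the conjugates $hz_{il}h^{-1}$.

Let $\varepsilon_i$ be the endomorphism of $L\amalg H$ that kills the generators of colour $i$ and fixes $H$ and the other generators. These are commuting idempotents. Put
$$\varepsilon_I=\prod_{i\in I}\varepsilon_i,\qquad \partial_iw=w\,\varepsilon_i(w)^{-1},\qquad \partial=\partial_s\circ\dots\circ\partial_1,\qquad V=\ker\varepsilon_s.$$
We write $\gamma_n$ for the closed lower central series.

**Lemma 3.3.**

1. *There is a group word $W$, depending only on $s$, with $w=\partial w\cdot W\big((\varepsilon_Iw)_{I\ne\emptyset}\big)$ for all $w$.*
2. *$\partial w\in\gamma_s(M_H)$ for all $w$.*
3. *Modulo $\gamma_{s+1}(M_H)$, the element $\partial w$ depends only on $w$ modulo $[V,V]$, and $\partial$ is a homomorphism on $V$.*

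*Proof.* Part 1 follows by applying $v=\partial_iv\cdot\varepsilon_iv$ successively for $i=1,\dots,s$.

Every $\varepsilon_i$ kills $\partial w$, so $\partial w\in M_H$. We use the Magnus embedding of $M_H$ in noncommutative power series over $\mathbb Z_p$, which sends each free generator to $1$ plus a variable. An element lies in $\gamma_n(M_H)$ exactly when its expansion has no nonconstant terms of degree less than $n$ (Magnus and Witt; see [L]). If an element is killed by all $\varepsilon_i$, each nonconstant monomial in its expansion contains every colour. This proves part 2.

The group $V$ is normal and stable under all $\varepsilon_i$. Hence the two congruences required in part 3 hold modulo $[V,V]$. In each case the quotient of the two sides is also killed by every $\varepsilon_i$. Its nonconstant monomials therefore contain every colour, and contain colour $s$ at least twice. So it lies in $\gamma_{s+1}(M_H)$. ∎

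The last lemma is the standard Cauchy–Schwarz estimate underlying [BNS]. The symbol $\mathbb E$ denotes a uniform average.

**Lemma 3.4.** *Let $H_1,\dots,H_s$ be finite groups, and let $\Theta:\prod H_i\to\mathbb C^\times$ be a homomorphism in each variable. Suppose $|h_i|\le1$ and $h_i$ does not depend on the $i$-th variable. Then*
$$|\mathbb E\,\Theta h_1\cdots h_s|^{2^s}\le\mathbb E\,\Theta .$$

*Proof.* Apply Cauchy–Schwarz once for each variable. The $i$-th application removes the copies of $h_i$ and replaces $a_i$ by two independent variables $a_i,a_i'$. By multiplicativity, the resulting bound is $\mathbb E\,\Theta(a_1a_1'^{-1},\dots,a_sa_s'^{-1})=\mathbb E\,\Theta$. ∎

## 4. Equidistribution of the relations

Keep the notation of Theorem B. Put $Q=E/N$ and $\bar u=(\tau(x_i))_i\in Q^d$. Let $\mathcal U\subset E^d$ be the set of lifts of $\bar u$. Since $r(1,\bar u)=1$, we have $r(\varphi,u)\in N^e$ for all $\varphi\in\prod_y\operatorname{Hom}(\Gamma_y,G_y)$ and $u\in\mathcal U$.

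**Proposition 4.1.** *For every $f:N^e\to\mathbb C$, the function $\varphi\mapsto\mathbb E_{u\in\mathcal U}f(r(\varphi,u))$ has mean $\mathbb E_{N^e}f$.*

*Proof.* We induct on the nilpotency class $s$ of $N$. The case $N=1$ is trivial.

**Step 1. Reduction to a central character.** Put $C=\gamma_s(N)$. It is central in $N$, hence a $Q$-module. By Fourier decomposition, we may assume that $|f|\le1$ and
$$f(cw)=\chi(c)f(w)\qquad(c\in C^e)$$
for a character $\chi=(\chi_1,\dots,\chi_e)$ of $C^e$. If $\chi=1$, apply the induction hypothesis to $E/C$. Uniform measures at each level push forward to uniform measures, so this settles that case. Assume $\chi\ne1$. We must show that the mean is $0$.

Any $Q$-module $A$ is an $\Omega$-module through $\Omega\to T\to Q$. For $\alpha\in A^d$, take the cocycle that vanishes on $\Gamma$ and sends $x_i$ to $\alpha_i$, and let $J_A(\alpha)\in A^e$ be its value on $r$. The map $J_A$ is additive and natural in $A$. We have
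$$r(1,\alpha\bar u)=J_A(\alpha)\ \text{ in }(A\rtimes Q)^e,\qquad r(\varphi,cu)=J_C(c)\,r(\varphi,u)\ \text{ for }c\in C^d .$$
If $\chi\circ J_C\ne1$, the average over $u$ vanishes for every $\varphi$. So assume
$$\chi\circ J_C=1.\tag{1}$$

Renumber the relations so that $\chi_1\ne1$. The commutator of length $s$ on $N$ is multiplicative in each variable, and $N$ is generated by conjugates of the $G_y$. Hence there are $y_1,\dots,y_s\in S$ and $q_1,\dots,q_s\in Q$, with lifts $\tilde q_i\in E$, such that
$$\kappa(a_1,\dots,a_s)=\chi_1\big([\tilde q_1a_1\tilde q_1^{-1},\dots,\tilde q_sa_s\tilde q_s^{-1}]\big),\qquad a_i\in G_{y_i},$$
is not identically $1$. Its average $\beta$ is the probability that the character $\kappa(a_1,\dots,a_{s-1},\cdot)$ is trivial. Thus $0\le\beta<1$.

**Step 2. Extracting the multilinear term.** Fix $b\geq1$ and take $L$ as in §3. Write $L=\coprod_yL_y$, where $L_y$ is generated by the $z_{il}$ with $y_i=y$. For $a=(a_{il})\in\prod_iG_{y_i}^b$, let $\eta_a:L\amalg E\to E$ be the identity on $E$ and send $z_{il}$ to $a_{il}$.

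Choose lifts $\tilde q\in E$ of all $q\in Q$. The homomorphism $M_Q\to N$ given by $qz_{il}q^{-1}\mapsto\tilde qa_{il}\tilde q^{-1}$ induces
$$\operatorname{ev}_a:\gamma_s(M_Q)/\gamma_{s+1}(M_Q)\to C .$$
Two homomorphisms to $N$ that agree modulo $[N,N]$ agree on $\gamma_s$. Therefore $\operatorname{ev}_a$ is independent of the lifts and is $Q$-equivariant. Put $\lambda_a=\operatorname{ev}_a\circ\partial$. For the same reason, if $w\in L\amalg E$ has image $\bar w\in L\amalg Q$, then
$$\eta_a(\partial w)=\lambda_a(\bar w).\tag{2}$$

The finitely many maps $\lambda_a$ are continuous. Choose an open normal subgroup $M^0$ of $L\amalg Q$, contained in $\Phi(M_Q)$, on whose cosets they are all constant. With $V=\ker\varepsilon_s\subset L\amalg Q$, put
$$P=(L\amalg Q)/M^0[V,V].$$
This is a nontrivial finite $p$-group. The image $A$ of $V$ is an abelian normal subgroup. By Lemma 3.3(3), each $\lambda_a$ descends to a function on $P$, and its restriction to $A$ is a homomorphism of $Q$-modules $A\to C$.

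Let $\bar L_y$ be the image of $L_y$ in $P$. The exponent sums modulo $p$ of the $z_{il}$ factor through $P$. So $L_y$ and $\bar L_y$ have the same Frattini quotient.

**Step 3. Prescribing the multilinear term.**

*Claim. There are surjections $\bar\theta_y:\Gamma_y\to\bar L_y$ such that every family of lifts $\theta_y:\Gamma_y\to L_y$ satisfies*
$$\chi\big(\lambda_a(r(\theta,\bar u))\big)=\prod_{l=1}^b\kappa(a_{1l},\dots,a_{sl})=:\Theta(a)\qquad\text{for all }a.\tag{3}$$

Let $L'=\coprod_y L'_y$ be the factor of $L$ generated by the colours less than $s$. Choose $\theta_0:\Gamma\to L'$ by Lemma 3.2 for the group $P$. The pair $(\theta_0,\bar u)$ defines $\omega:\Omega\to P$ with $\omega(r)=r(1,\bar u)=1$. So $\omega$ factors through $\Pi$, and conjugation through $\omega$ makes $A$ a $\Pi$-module. All cocycles in this step are for this action.

As $\theta_0$ and $\tau$ are surjective, $P=A\cdot\omega(\Omega)$. Let $B\subset A$ be the image of the normal closure in $L_{y_s}$ of $z_{s1},\dots,z_{sb}$. Then $B$ is a $\Gamma_{y_s}$-submodule, and it generates $A$ as a $\Pi$-module.

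Consider the element
$$v=\prod_{l=1}^b[q_1z_{1l}q_1^{-1},\dots,q_sz_{sl}q_s^{-1}]\in V.$$
Every $\varepsilon_i$ kills $v$, so $\partial v=v$. Let $t\in A^e$ be the image of $(v,1,\dots,1)$. Then $\chi(\lambda_a(t))=\Theta(a)$.

By Lemma 2.1 there is $c\in Z^1(\Omega,A)$ with $c(r)=t$. Cocycles on $\Omega$ can be prescribed independently on its free factors. So Lemma 2.2 lets us write, additively, $c=c_0+c_1+c_2$, where:

* $c_0$ is inflated from $\Pi$;
* $c_1$ restricts to a coboundary on each $\Gamma_y$;
* $c_2$ vanishes on $D$ and on $\Gamma_y$ for $y\ne y_s$, and is $B$-valued on $\Gamma_{y_s}$.

We have $c_0(r)=0$. On each $\Gamma_y$, the homomorphism $c_1\omega$ is conjugate to $\omega$. Its restriction to $\Gamma$ thus has the form $\eta\theta_0$ for some $\eta:L'\to P$. With $\alpha=(c_1(x_i))_i$, the choice of $\theta_0$ gives
$$c_1(r)=r(\eta\theta_0,\alpha\bar u)=r(1,\alpha\bar u)=J_A(\alpha).$$
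Since $\lambda_aJ_A=J_C\lambda_a$, equation (1) yields
$$\chi(\lambda_a(c_2(r)))=\chi(\lambda_a(t))=\Theta(a).$$

Define $\bar\theta_y=(c_2\omega)|_{\Gamma_y}$. It takes values in $\bar L_y$. For any family of lifts $\theta$, the image of $r(\theta,\bar u)$ in $P^e$ is $c_2(r)$. So (3) holds.

For $y\ne y_s$, the map $\bar\theta_y$ is already surjective. At $y_s$, we need the exponent-sum characters of $\bar L_{y_s}$ to pull back to independent elements of $H^1(\Gamma_{y_s})$. Those of colours less than $s$ pull back as they do under $\theta_0$, so they are independent. Those of colour $s$ pull back to the components of the image of $c_2$ under
$$Z^1(\Gamma_{y_s},B)\to H^1(\Gamma_{y_s})^b .$$
This map is surjective by right exactness.

We may change $c_2$ by any element of the finite-index subgroup of $Z^1(\Gamma_{y_s},B)$ on which evaluation at $r$ vanishes. Each of the $b$ components can therefore be moved independently within a coset of a subspace of finite codimension. Since $H^1(\Gamma_{y_s})$ is infinite, we can choose them successively so that all the characters are independent. The claim follows.

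**Step 4. Cancellation.** Take any level $(F_y)$ through which the $\bar\theta_y$ factor. Lift them to homomorphisms $F_y\to L_y$. These are surjective by the Frattini argument, and the resulting $\theta$ satisfies (3).

Lift the basis of $L_y$ to $F_y$, and complete it to a basis by elements of the kernel. This writes $F_y=L_y\amalg F'_y$, with $F_y\to L_y$ the projection. A uniformly random $\varphi$ at this level is then a pair of independent uniform variables
$$a\in\prod_iG_{y_i}^b,\qquad\varphi'\in\prod_y\operatorname{Hom}(F'_y,G_y).$$

Fix $\varphi'$ and $u\in\mathcal U$. Substituting them into $r$ gives $w\in(L\amalg E)^e$ with $r(\varphi,u)=\eta_a(w)$. Since $\varphi'$ takes values in $N$, the image of $w$ in $(L\amalg Q)^e$ is $r(\theta,\bar u)$. By Lemma 3.3(1) and equations (2) and (3),
$$f(r(\varphi,u))=\Theta(a)\,f\Big(W\big((\eta_a\varepsilon_Iw)_{I\ne\emptyset}\big)\Big).$$

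For $i\in I$, the element $\eta_a\varepsilon_Iw\in E^e$ does not depend on the block $(a_{il})_l$. Split the average according to the values of these $2^s-1$ elements. There are at most $|E|^{e2^s}$ terms, and Lemma 3.4 applies to each. Since $\mathbb E\,\Theta=\beta^b$, we obtain
$$\big|\mathbb E_af(r(\varphi,u))\big|\le|E|^{e2^s}\beta^{\,b/2^s}.$$
This holds for all $\varphi'$ and $u$, at every level through which the $\bar\theta_y$ factor. Since $b$ was arbitrary and $\beta<1$, the mean is $0$. ∎

## 5. Proofs of Theorems A and B and Corollary C

**Proof of Theorem B.** We have $n_\tau(\varphi)=\#\{u\in\mathcal U:r(\varphi,u)=1\}$ and $|\mathcal U|=|N|^d$. Apply Proposition 4.1 to the indicator function of $1\in N^e$. ∎

We will use the following fact, which is seen by passing to $E/\Phi(E)$.

**(F)** *A subgroup of $E$ that contains all the $G_y$ and surjects onto $E/N$ equals $E$.*

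**Proof of Corollary C.** Necessity is clear. Conversely, choose a surjection $\tau:T\to E/N$. The function $n_\tau$ is bounded and has positive mean. By (2.0), it is nonzero at some $\varphi$ with all $\varphi_y$ surjective, and surjective on inertia if $k$ is finite. A corresponding $\rho$ is surjective by (F). ∎

**Proof of Theorem A(2).** Write $\varphi^g=(g_y\varphi_yg_y^{-1})_y$, and put
$$n(\varphi)=\#\{(u,g)\in\mathcal X:r(\varphi^g,u)=1\}.$$
This counts pairs $(\rho,g)$ with $\rho\in\operatorname{Hom}(\Pi,G)$, $g_{y_0}=1$ and $\rho\iota_y=g_y\varphi_yg_y^{-1}$ for all $y$.

Suppose all $\varphi_y$ are surjective. Each class in the fibre of $\Psi_G$ then has exactly one representative with $\rho\iota_{y_0}=\varphi_{y_0}$. For that representative there are $|Z(G)|$ choices of each remaining $g_y$. Hence
$$n(\varphi)=|Z(G)|^{|S|-1}\nu(\varphi).\tag{4}$$

By (2.0), it suffices to compare $n(\varphi)$ with $n_w=|Z(G)|^{|S|-1}\nu_w$, for $w$ uniform in $\mathcal N^e$. Both take values in $\{0,\dots,|\mathcal X|\}$. By polynomial interpolation it is enough to compare all moments.

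Let $\Delta\subset G^m$ be the diagonal. For $g\in(G^m)^S$ with $g_{y_0}=1$, put $G_y=g_y\Delta g_y^{-1}$. For a subgroup $E\le G^m$ containing all $G_y$, let $N_E$ be their normal closure in $E$. We claim that both $m$-th moments equal
$$\sum_g\sum_E|\operatorname{Sur}(T,E/N_E)|\cdot|N_E|^{d-e},\tag{5}$$
where $\operatorname{Sur}$ denotes the set of surjective homomorphisms.

The number $n(\varphi)^m$ counts pairs $(\rho,g)$ with $\rho:\Pi\to G^m$ and $\rho\iota_y=g_y(\varphi_y,\dots,\varphi_y)g_y^{-1}$. Sort them by $g$, by the subgroup $E$ generated by $\rho(\Pi)$ and the $G_y$, and by the induced surjection $\tau:T\to E/N_E$. By (F), each part is counted by the corresponding $n_\tau$. Theorem B gives (5).

For the model, an $m$-tuple of points of $\mathcal X$ is a pair $(u,g)$ with entries in $G^m$. Let $E$ be generated by the $u_i$ and the $G_y$. Evaluation at this tuple is a surjective homomorphism $\mathcal N\to N_E$. So the probability that all $m$ points are solutions is $|N_E|^{-e}$ if every $R_j(u)$ lies in $N_E$, and is $0$ otherwise. For fixed $g$ and $E$, (F) shows that exactly $|\operatorname{Sur}(T,E/N_E)|\,|N_E|^d$ tuples $u$ contribute. This gives (5) again.

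The density formula follows, and (5) shows that it does not depend on the chosen presentation of $T$.

By (2.0), every value $\nu_w$ occurs at a tuple of surjections. For the converse, take $R_j=r_j(1,x)$. Given a tuple of surjections $\varphi$, the functions
$$w_j(u,g)=r_j(\varphi^g,u)^{-1}R_j(u)$$
lie in $\mathcal N$, and (4) gives $\nu(\varphi)=\nu_w$. ∎

**Proof of Theorem A(1).** Let $I\subset H^1(\Gamma)$ be the image of $H^1(\Pi)$, and write $G/\Phi(G)\cong\mathbb F_p^h$. If $\nu(\varphi)>0$, the $h$ characters of $\Gamma$ obtained from $\varphi$ all lie in $I$. At a given level they are independent and uniform in $\bigoplus_yH^1(F_y)$. These spaces eventually contain any given finite subset of $H^1(\Gamma)$, and $I$ has codimension $e$. This gives $\delta=0$ when $e=\infty$, and the upper bound $p^{-he}$ otherwise.

When $e<\infty$, the density exists by part 2. Evaluation at $(1,1)\in\mathcal X$ maps $\mathcal N$ onto $G$. So this point is a solution with probability $|G|^{-e}$, which gives the lower bound.

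If $\Psi_G$ is surjective, then $\delta=1$, so $e=0$. If $e=0$, then $\Pi=\Gamma\amalg D$ by Lemma 2.1, so $\Psi_G$ is surjective. ∎

**Proof of Theorem A(3).** If $d>0$, a nontrivial homomorphism $T\to\mathbb Z/p\subset G$ gives a nontrivial class that is locally trivial. If $d=0$, then $\Gamma\to\Pi$ is surjective, which gives injectivity when $|S|=1$ or $G$ is abelian.

Now let $G$ be nonabelian and let $y_1\ne y_2$ lie in $S$. Choose $a,b\in G$ such that $z=aba^{-1}b^{-1}$ is central of order $p$. One can take for $a$ a suitable power of a noncentral element of the second centre.

By Riemann–Roch, there are functions on $U$ with a pole of order prime to $p$ at $y_i$ and zeros at the other points of $S$. They define characters $\chi_1,\chi_2\in H^1(\Pi)$, with $\chi_i$ nontrivial at $y_i$ and trivial at the other points of $S$.

Lift $\chi_1+\chi_2$ to $\tilde\chi:\Pi\to\mathbb Z_p$. Put $\rho=b^{\tilde\chi}$ and $\rho'=z^{\chi_1}\rho$. These agree at every $y\ne y_1$ and are conjugate by $a$ at $y_1$. If they were globally conjugate, $\chi_1$ would vanish on $\ker\tilde\chi$. It would then be a multiple of $\chi_1+\chi_2$, which is false. So $\Psi_G$ is not injective. ∎

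## 6. Artin–Schreier coordinates

Towers exist by Witt's classical construction. Given a tower for $G/G_{(n-1)}$, lift it to a $G$-torsor, using the vanishing of $H^2_{\text{ét}}(-,\mathbb F_p)$ on affine space. The last step has an equation $X_n^p-X_n=P_n(X_1,\dots,X_{n-1})$. Add a new variable $a_n$ to its right side.

Call a map between $\mathbb F_p$-vector spaces *polynomial* if, for some $\ell$, all its $\ell$-fold differences vanish. A bounded function on a countable $\mathbb F_p$-space has a *uniform mean* if its averages along all Følner sequences converge to one limit. Exhausting chains of finite subspaces are Følner sequences. We use two facts.

**(i)** Every function of a polynomial map to a finite $\mathbb F_p$-space has a uniform mean. Indeed, by [ZK, Theorem 1.1], ergodic averages along a polynomial map from an amenable group to a nilpotent group of measure-preserving transformations converge in $L^2$, with limit independent of the Følner sequence. Apply this to the finite space acting on itself by translation.

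**(ii)** If $h(v,v')$ and all the functions $h(v,\cdot)$ have uniform means, then the iterated uniform mean exists and equals the uniform mean of $h$. To see this, pair any Følner sequence in $v$ with a sufficiently fast one in $v'$.

So a uniform mean as in (i), on a product of spaces, can be computed one coordinate at a time.

**Proof of Theorem D.** Let $h$ be any function of $n(\varphi)$. It is a function of the finite tuple
$$\mathbf r(\varphi)=\big(r(\varphi^g,u)\big)_{(u,g)\in\mathcal X}.$$
Identify $G$ with $\mathbb F_p^n$ by writing its elements as $b_1^{c_1}\cdots b_n^{c_n}$ with $0\le c_i<p$. We compare two parametrizations of $\varphi$.

*First parametrization.* Choose countable free bases of the $\Gamma_y$ converging to $1$. Taking coordinates of the images of the basis elements identifies $\operatorname{Hom}(\Gamma,G)$ with $\mathcal H^n$, where $\mathcal H=H^1(\Gamma)$. By Lemma 3.1, $\mathbf r$ is polynomial on $\mathcal H^n$. Truncating the bases gives levels through which any given finite quotients eventually factor. Hence the uniform mean of $h$ on $\mathcal H^n$ is its mean in the sense of §1.

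*Second parametrization.* Put $\mathcal V=\bigoplus_yk_y[t_y^{-1}]$. Artin–Schreier theory gives a surjection $\mathcal V\to\mathcal H$. On each $K_y^{\rm sep}$ choose an $\mathbb F_p$-linear section $\wp^{-1}$ of $\wp$. For $a\in\mathcal V^n$, define at each $y$
$$\xi_i=\wp^{-1}\big(a_i+P_i(\xi_1,\dots,\xi_{i-1})\big),\qquad\sigma\xi=\xi\cdot\varphi_a(\sigma).$$
Then $\varphi_a$ represents the specialized torsors, and each $\xi_i$ is polynomial in $a$.

By the definition of a tower, the coordinates $c_i$ of $\varphi_a(\sigma)$ satisfy
$$\sigma\xi_i-\xi_i=c_i+Q_i(c_1,\dots,c_{i-1},\xi_1,\dots,\xi_{i-1})$$
for fixed polynomials $Q_i$ over $\mathbb F_p$. By induction, each $c_i$ is polynomial in $a$, of degree bounded independently of $\sigma$. Hence $a\mapsto\mathbf r(\varphi_a)$ is polynomial. By (i), the averages of $h$ in Theorem D converge to its uniform mean on $\mathcal V^n$.

*Comparison.* In both parametrizations, $\varphi$ modulo $G_{(i)}$ depends only on the first $i$ coordinates. Adding $v$ to the $i$-th coordinate multiplies $\varphi$ modulo $G_{(i)}$ by the central character $b_i^{\,v}$, where $v$ is viewed in $\mathcal H$.

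Compute both uniform means one coordinate at a time, starting with the last. At each stage, both computations take the uniform mean over the same $\mathcal H$-torsor, namely the lifts of a given homomorphism from $G/G_{(i-1)}$ to $G/G_{(i)}$. Here we use that $\mathcal V\to\mathcal H$ carries an exhausting chain of finite subspaces, with their uniform measures, to another such chain. The two means are therefore equal.

Finally, let $\psi:G\to\mathbb F_p$ be a nonzero character, and take $i$ minimal with $\psi(G_{(i)})=0$. With the other coordinates fixed, the equation $\psi\varphi_a=0$ prescribes the image of $a_i$ in the infinite space $\mathcal H$. Its probability therefore tends to $0$. The same argument applies at each $y$ separately, with $H^1(\Gamma_y)$ in place of $\mathcal H$. So all local homomorphisms are surjective with probability tending to $1$, and (4) completes the proof. ∎

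## References

[B] R. Bell, *Local-to-global extensions to wildly ramified covers of curves*, arXiv:1710.09067.

[BBH] N. Boston, M. Bush, F. Hajir, *Heuristics for $p$-class towers of imaginary quadratic fields*, Math. Ann. 368 (2017).

[BNS] L. Babai, N. Nisan, M. Szegedy, *Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs*, J. Comput. System Sci. 45 (1992).

[BT] L. Bary-Soroker, N. D. Tân, *On $p$-embedding problems in characteristic $p$*, J. Pure Appl. Algebra 215 (2011).

[GS] F. Gundlach, B. Seguin, *Lifts of unramified twists and local–global principles*, arXiv:2603.15544.

[H1] D. Harbater, *Moduli of $p$-covers of curves*, Comm. Algebra 8 (1980).

[H2] D. Harbater, *Embedding problems with local conditions*, Israel J. Math. 118 (2000).

[JR] M. Jarden, N. C. Ramiharimanana, *Embedding problems with bounded ramification over function fields of positive characteristic*, New York J. Math. 26 (2020).

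[K] N. Katz, *Local-to-global extensions of representations of fundamental groups*, Ann. Inst. Fourier 36 (1986).

[L] M. Lazard, *Sur les groupes nilpotents et les anneaux de Lie*, Ann. Sci. École Norm. Sup. 71 (1954).

[Se] J.-P. Serre, *Galois Cohomology*, Springer, 1997.

[W] E. Warning, *Bemerkung zur vorstehenden Arbeit von Herrn Chevalley*, Abh. Math. Sem. Univ. Hamburg 11 (1935).

[Z] J. Zhang, *Moduli of certain wild covers of curves*, arXiv:1904.03763.

[ZK] P. Zorin-Kranich, *Norm convergence of multiple ergodic averages on amenable groups*, J. Anal. Math. 130 (2016); arXiv:1111.7292.
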